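\documentclass[10pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}

\begin{document}

\title[Distribution-free first-passage in three dimensions]{Distribution-free first-passage in three-dimensional light scattering: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{indented}
\item[]
\end{indented}

\begin{abstract}
A ray in a scattering half-space passes through a sequence of peaks and valleys in depth before it returns to the surface.
In one dimension the number of peaks follows a Catalan law and the number of steps follows a Motzkin law, whatever the distribution of step-lengths.
In three dimensions an anisotropic phase function correlates the sizes of successive depth increments, and the Sparre Andersen theorem behind these laws no longer applies directly.

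We determine the phase functions and illuminations for which first-passage in three dimensions is distribution-free.
The Catalan law holds exactly, at every order, for a two-parameter family of phase functions built from the Green function of diffusion on the sphere.
The family contains a density for every asymmetry factor $0\le g<1$, and each of these densities gives an exact Kubelka-Munk formula.
Apart from scattering along a line, there is no other case.
The number of steps is distribution-free only when, in addition, the deflected light is isotropic.
In particular, neither count is distribution-free for Rayleigh scattering or for Henyey-Greenstein scattering with $g\neq0$, under any illumination.
\end{abstract}

\section{Introduction}\label{sec:intro}

Paper, paint and tissue scatter light mainly forward, and in structured materials the distance between scattering events need not be exponential.
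Their reflectance is nevertheless often described by the one-dimensional model of Kubelka and Munk~\cite{KM}.
It is useful to know which predictions of that model remain exact in three dimensions when the step-length distribution is unknown.

Wuttke~\cite{Wuttke} found Catalan numbers in the return probability of the one-dimensional walk with exponential steps.
Zeller and Cordery~\cite{ZC} showed that the probability of first-passage after $n$ peaks is $C_{n-1}/2^{2n-1}$ for any step-length density, where $C_n=(2n)!/(n!\,(n+1)!)$.
They obtained Motzkin coefficients by adding forward scattering, and they named three-dimensional scattering as their goal.
Lacroix-A-Chez-Toine and Mori~\cite{LM} proved that the number of steps is distribution-free for a persistent walk on the line.

For isotropic scattering the depth increments are independent and symmetric, so the theorem of Sparre Andersen~\cite{SA} applies in any dimension.
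Frisch and Frisch~\cite{FF} and d'Eon and McCormick~\cite{dEM} discuss the consequences for radiative transfer, and Mori \etal~\cite{MLMS} those for run-and-tumble particles.
Kundu, Majumdar and Schehr~\cite{KMS} give the universal law of the number of valleys before first-passage for such increments.
Berger and B\'ethencourt~\cite{BB} treat increments that are exchangeable and sign-invariant.
Anisotropic scattering generally has neither property.

Zeller and Cordery later fitted Monte Carlo data for the Henyey-Greenstein phase function~\cite{HG} by a Motzkin law with an empirical correction~\cite{ZC2}.
In~\cite{ZC3} they note that angular correlation puts the walk outside the Sparre Andersen theorem, and they claim universality only for the tail exponent.
We know of no earlier distribution-free first-passage law for a non-constant phase function density in three dimensions, and of no converse theorem.

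This paper supplies both.
Section~\ref{sec:model} defines the model and states the classification.
Section~\ref{sec:lowest} derives an identity for the reflectance that holds for every phase function.
Section~\ref{sec:exact} uses it to obtain the exact laws.
Sections~\ref{sec:scales} and~\ref{sec:converse} prove that the list is complete.

Several ingredients are borrowed.
Cutting a path at its lowest point is the idea behind Wiener-Hopf factorization for Markov-dependent sums~\cite{AS} and behind the short proof of the Sparre Andersen theorem in~\cite{DDG}.
Sinai~\cite{Sinai} and Vysotsky~\cite{Vys} studied integrated random walks whose velocity loses its memory when it changes sign, and the same mechanism is at work in section~\ref{sec:exact}.
The scattering operator that we arrive at was used by Leakeas and Larsen~\cite{LL} to approximate forward-peaked transport.
The widely separated step-lengths of section~\ref{sec:scales} extend the use of powers of two in~\cite{ZC}.

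\section{The three-dimensional scattering model}\label{sec:model}

The medium fills $z>0$ and the ray enters upward from $z_0=0$.
The step-lengths $c_1,c_2,\ldots$ are independent, have a common density $\rho$, and are independent of the directions.
At each scattering event the cosine $\xi$ of the deflection is drawn from a probability measure $p$ on $[-1,1]$, the phase function, and the azimuth is uniform.
We exclude only the case $p=\delta_1$, where the ray is never deflected, and an atom at $\xi=0$, which could produce steps exactly parallel to the surface.

Let $\eta_j$ be the vertical direction cosine of step $j$ and let $\mu_j=|\eta_j|$.
The height after $j$ steps is $z_j=\sum_{i\le j}c_i\eta_i$.
The illumination is the distribution $\phi$ of $\eta_1$, which may be any probability measure on $(0,1]$.
First-passage occurs at step $T=\min\{j:z_j<0\}$.
An event is a backscattering if $\eta$ changes sign, and a forward event otherwise.
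A path with $N$ peaks has $2N-1$ backscatterings and $N_f=T-2N$ forward events.
We set $N=\infty$ if $T=\infty$.
For given $p$ and $\phi$, a count is \emph{distribution-free} if its law is the same for every density $\rho$.

The cosines form a Markov chain with kernel $K(\eta,d\eta')$.
It is reversible with respect to $d\eta$ and invariant under $\eta\to-\eta$.
By the addition theorem, $KP_l=g_lP_l$, where $P_l$ is the Legendre polynomial and $g_l=\int P_l\,dp$.
Sorting directions by sign gives
\begin{equation}\label{eq:blocks}
K=\left(\begin{array}{cc}A&B\\B&A\end{array}\right),
\end{equation}
where $A$ and $B$ are the forward and backscattering kernels on $(0,1]$.
We write $Bv$ for the action of a kernel on a function, $fB$ for its action on a measure, $fv=\int v\,df$, and $\langle u,v\rangle=\int_0^1uv\,d\mu$.
Both $A$ and $B$ are symmetric for this product.
The backscattering probability is $r=B1=(I-A)1$, and its mean is $\bar r=\langle r,1\rangle>0$.

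Let $L=\partial_\eta(1-\eta^2)\partial_\eta$ be the Legendre operator.
For real $\kappa$, the solution of $LY=\kappa Y$ that is regular at $\eta=1$ is
\begin{equation}\label{eq:Y}
Y_\kappa(\eta)=\sum_{j=0}^\infty\frac{1}{(j!)^2}\left(\frac{1-\eta}{2}\right)^j\;\prod_{i=0}^{j-1}\left[\kappa+i(i+1)\right].
\end{equation}
This is the Legendre function of degree $\nu$ with $\nu(\nu+1)=-\kappa$.
Its coefficients are $O(1/j)$, so it has at most a logarithmic singularity at $\eta=-1$.
For $\kappa\ge0$ it is positive, and we define
\begin{equation}\label{eq:family}
p_\kappa(d\xi)=\frac{Y_\kappa(-\xi)\,d\xi}{Z_\kappa},\qquad
\phi_\kappa(d\mu)=\frac{Y_\kappa(\mu)\,d\mu}{\langle Y_\kappa,1\rangle},
\end{equation}
with $Z_\kappa=\int_{-1}^1Y_\kappa\,d\eta$.
At $\kappa=0$ these are isotropic scattering and an isotropic source.
We call $p$ a \emph{rod} if it is concentrated on $\xi=\pm1$, so that the ray stays on a line.

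\begin{theorem}\label{th:peaks}
The number of peaks $N$ is distribution-free if and only if either $p$ is a rod, or
\begin{equation}\label{eq:class}
p=\beta\delta_1+(1-\beta)p_\kappa\quad\mbox{and}\quad\phi=\phi_\kappa
\end{equation}
for some $0\le\beta<1$ and $\kappa\ge0$. In all these cases
\begin{equation}\label{eq:catalan}
\Pr(N=n)=\frac{C_{n-1}}{2^{2n-1}},\qquad n\ge1.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:steps}
The number of steps $T$ is distribution-free if and only if either $p$ is a rod, or (\ref{eq:class}) holds with $\kappa=0$.
In these cases $r$ is constant and
\begin{equation}\label{eq:motzkin}
\fl\Pr(N=n,\,N_f=n_f)=\frac{(n_f+2n-2)!}{n_f!\,n!\,(n-1)!}\left(\frac r2\right)^{2n-1}(1-r)^{n_f}.
\end{equation}
\end{theorem}

The rod is the model of~\cite{ZC,LM}, and the laws for $\kappa=0$ follow readily from the known ones for independent increments.
The new statements are the Catalan law for all $\kappa>0$ and the two converses.
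The converses do not assume the form of the law.
They show that a law of $N$ or $T$ that is distribution-free at all must be the one-dimensional law.

\section{Reflectance from the lowest scattering event}\label{sec:lowest}

Give weight $x\in[0,1]$ to each forward event and weight $y\in[0,1)$ to each backscattering.
Let $W_j$ be the product of the weights of the first $j$ events, with $W_0=1$.
For a bounded function $v$ of the exit cosine, define the reflectance
\begin{equation}
(Rv)(\mu)=\EE\left[W_{T-1}\,v(\mu_T);\;T<\infty\mid\eta_1=\mu\right].
\end{equation}
The operator $R$ depends on $\rho$, but it obeys an equation that does not.

\begin{lemma}\label{le:quad}
For every phase function, every $\rho$ and every bounded real $v$,
\begin{equation}\label{eq:quad}
2\langle(I-xA)v,Rv\rangle=y\langle v,Bv\rangle+y\langle Rv,BRv\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Distribute $\eta_1$ by Lebesgue measure on $[-1,1]$.
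The resulting measure on $n$-step paths is stationary.
It is invariant under the reversal $(\eta_i,c_i)\to(-\eta_{n+1-i},c_{n+1-i})$, which sends $z_i$ to $z_{n-i}-z_n$ and preserves $W_{n-1}$.
Paths with two equal heights have measure zero.
Call a path of $n\ge2$ steps an arch if $z_j>\max(z_0,z_n)$ for $0<j<n$.
We integrate $W_{n-1}v(\mu_1)v(\mu_n)$ over arches, and sum over $n$, in two ways.

An arch with $z_n<0$ is a first-passage path, and an arch with $z_n>0$ is the reversal of one.
The sum therefore converges absolutely and equals $2\langle v,Rv\rangle$.

Now cut the path at an interior event $j$ and follow both pieces away from that event.
The path is an arch with lowest interior event $j$ exactly when each piece first falls below $z_j$ on its last step.
Given $\eta_j$ and $\eta_{j+1}$, the pieces are independent walks launched with cosines $-\eta_j$ and $\eta_{j+1}$.
A piece launched downward is a single step and contributes $v$.
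A piece launched upward contributes $Rv$ after summing over its number of steps.
The sign patterns $(+,-)$, $(+,+)$, $(-,-)$, $(-,+)$ of $(\eta_j,\eta_{j+1})$ thus give
\[
y\langle v,Bv\rangle+x\langle v,ARv\rangle+x\langle Rv,Av\rangle+y\langle Rv,BRv\rangle .
\]
Equating the two sums and using the symmetry of $A$ gives (\ref{eq:quad}).
\end{proof}

Equation~(\ref{eq:quad}) is a counterpart, for arbitrary step-lengths, of Ambartsumian's equation for exponential steps~\cite{Chandra}.
Take $x=1$ and $v=1$, and put $w(\mu)=1-yR1(\mu)=1-\EE[y^{2N}\mid\eta_1=\mu]$.
Expanding $\langle w,Bw\rangle$ and using (\ref{eq:quad}) gives
\begin{equation}\label{eq:pair}
\langle w,Bw\rangle=\bar r\,(1-y^2).
\end{equation}

This already constrains media outside the classification.
If $p$ has a density between $p_->0$ and $p_+$, then $\bar r$ and the density of $B$ lie between the same bounds.
For $\phi=d\mu$ it follows that
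\begin{equation}
\frac{p_-}{p_+}(1-y^2)\le\left(1-\EE\,y^{2N}\right)^2\le\frac{p_+}{p_-}(1-y^2),
\end{equation}
uniformly in $\rho$ and with no moment assumption.

\section{Probability of first-passage with anisotropic scattering}\label{sec:exact}

\subsection{The Green function: backscattering without memory}

Integrating $LY_\kappa=\kappa Y_\kappa$ gives
\begin{equation}\label{eq:flux}
(1-\eta^2)Y_\kappa'(\eta)=-\kappa\int_\eta^1Y_\kappa .
\end{equation}
Green's identity for $Y_\kappa$ and $P_l$ then reads $[\kappa+l(l+1)]\int_{-1}^1Y_\kappa P_l=(-1)^l\kappa Z_\kappa$.
For $\kappa>0$ the Legendre moments of $p_\kappa$ are therefore
\begin{equation}\label{eq:moments}
g_l=\frac{\kappa}{\kappa+l(l+1)} .
\end{equation}
So $K=\kappa(\kappa-L)^{-1}$, and one scattering event acts like diffusion of the direction for an exponential time.
The asymmetry factor $g=g_1=\kappa/(\kappa+2)$ takes every value in $(0,1)$.
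The density has a logarithmic forward peak, so no bounded non-constant density has the form (\ref{eq:class}).
This excludes the Rayleigh and the anisotropic Henyey-Greenstein phase functions.

A diffusing direction must cross the equator to change hemisphere, and there it forgets its earlier cosine.
The next lemma, a classical product formula, expresses this.

\begin{lemma}\label{le:product}
For any real $\kappa$, the signed measure $Y_\kappa(-\xi)\,d\xi$ has backscattering kernel $Y_\kappa(\mu)Y_\kappa(\mu')\,d\mu'$.
\end{lemma}

\begin{proof}
The density of this kernel is the average of $Y_\kappa(\omega\cdot\omega')$ over the azimuth of $\omega$, where $\omega$ and $\omega'$ are upward unit vectors with cosines $\mu$ and $\mu'$.
As a function of $\omega$, $Y_\kappa(\omega\cdot\omega')$ is a smooth eigenfunction of the spherical Laplacian, with eigenvalue $\kappa$, away from $-\omega'$.
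Its average over azimuth therefore solves $LY=\kappa Y$ on the upper hemisphere and is regular at the pole, where it equals $Y_\kappa(\mu')$.
\end{proof}

For the phase function (\ref{eq:class}), Lemma~\ref{le:product} shows that $r$ is proportional to $Y_\kappa$ and that
\begin{equation}\label{eq:rankone}
Bv=\frac{\langle r,v\rangle}{\bar r}\,r,\qquad\phi=\frac{r\,d\mu}{\bar r}.
\end{equation}
Equation~(\ref{eq:pair}) becomes $(\phi w)^2=1-y^2$. Since $w\ge0$,
\begin{equation}
\EE\,y^{2N}=1-\sqrt{1-y^2}=\sum_{n=1}^\infty\frac{C_{n-1}}{2^{2n-1}}\,y^{2n}.
\end{equation}
This is (\ref{eq:catalan}).
For a rod, changing $\mu_1$ only rescales the walk, so $w$ is constant and (\ref{eq:pair}) gives the same result.
This proves the direct half of Theorem~\ref{th:peaks}.

\subsection{Forward events: the Motzkin law}

For a rod $r=p(\{-1\})$, and for $\kappa=0$ we have $r=(1-\beta)/2$.
Take $v=1$ in (\ref{eq:quad}) and put $\mathcal R=\phi R1=\EE[x^{N_f}y^{2N-1}]$.
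Either $R1$ is constant or (\ref{eq:rankone}) holds, and in both cases
\begin{equation}
2\left[1-x(1-r)\right]\mathcal R=yr\,(1+\mathcal R^2).
\end{equation}
The root smaller than one is
\begin{equation}
\mathcal R=\sum_{n=1}^\infty\frac{C_{n-1}}{2^{2n-1}}\left(\frac{yr}{1-x(1-r)}\right)^{2n-1}.
\end{equation}
Expanding in $x$ gives (\ref{eq:motzkin}).
Since $T=2N+N_f$, this proves the direct half of Theorem~\ref{th:steps}.

\subsection{Absorption: an exact Kubelka-Munk formula}

Let $p=p_\kappa$ and $\phi=\phi_\kappa$ with $\kappa>0$, and let the ray survive each event with probability $a<1$.
Put $\kappa'=(1-a)\kappa$ and $\Phi(\kappa)=-Y_\kappa'(0)/Y_\kappa(0)$, which is positive by (\ref{eq:flux}).
Measure the incident and the reflected light with the angular weight $Y_{\kappa'}$.
We show that, for every $\rho$, the ratio is
\begin{equation}\label{eq:KM}
\fl\mathcal R_a\equiv\frac{\EE\left[a^{T-1}Y_{\kappa'}(\mu_T)\right]}{\EE\left[Y_{\kappa'}(\mu_1)\right]}=\frac{1-b}{1+b},\qquad b=\sqrt{\frac{\Phi(\kappa')}{\Phi(\kappa)}} .
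\end{equation}
This has the form of the Kubelka-Munk reflectance of a thick layer.
As $\kappa\to0$, $b$ tends to the isotropic value $\sqrt{1-a}$.

Let $v=Y_{\kappa'}$.
Define $F=v-\alpha_1Y_\kappa$ for $\eta>0$ and $F(\eta)=\alpha_2Y_\kappa(-\eta)$ for $\eta<0$.
The function $F$ is continuously differentiable at $0$ if we choose
\[
\alpha_1+\alpha_2=\frac{Y_{\kappa'}(0)}{Y_\kappa(0)},\qquad\alpha_1-\alpha_2=\frac{Y'_{\kappa'}(0)}{Y'_\kappa(0)} .
\]
Then $(\kappa-L)F=a\kappa\,v\,\ind_{\eta>0}$.
Comparing Legendre coefficients by (\ref{eq:moments}) gives $F=aK(v\,\ind_{\eta>0})$.
In block form, $(I-aA)v=\alpha_1Y_\kappa$ and $aBv=\alpha_2Y_\kappa$.

We have $\mathcal R_a=\langle Y_\kappa,Rv\rangle/\langle Y_\kappa,v\rangle$ with $x=y=a$, so (\ref{eq:rankone}) gives $\langle Rv,BRv\rangle=\mathcal R_a^2\langle v,Bv\rangle$.
Equation~(\ref{eq:quad}) reduces to $2\alpha_1\mathcal R_a=\alpha_2(1+\mathcal R_a^2)$, that is, to $(1-\mathcal R_a)^2=b^2(1+\mathcal R_a)^2$.
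Now $\mathcal R_a$ is continuous in $a$, vanishes at $a=0$, and never equals one because $b>0$.
This selects the root (\ref{eq:KM}).

\section{Analytic calculation with separated length scales}\label{sec:scales}

From here on $p$ is not a rod.
We treat both counts together, taking $(x,y)=(1,s)$ for peaks and $(x,y)=(s,s)$ for steps, with $0\le s<1$.
The count is distribution-free exactly when
\begin{equation}
G_\rho(s)=\EE[W_{T-1};\,T<\infty]
\end{equation}
does not depend on $\rho$.
We also need the weighted distribution of the upward steps taken before first-passage,
\begin{equation}\label{eq:f}
f_\rho(s)(d\mu)=\sum_{j=0}^\infty\EE\left[W_j;\;T>j,\;\eta_{j+1}\in d\mu\right],\qquad\mu\in(0,1].
\end{equation}
A signed measure on $(0,1]$ is called \emph{uniform} if it is a constant multiple of $d\mu$.
Measures carry the total variation norm, and kernels carry the supremum of this norm over the starting point.

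\subsection{Free propagation: isolating the pole}

Since $p$ is not a rod, $p\ge\alpha p'$ for some $\alpha>0$ and some probability measure $p'$ with compact support in $(-1,1)$.
On that support $|P_l|<1$ for $l\ge1$, and $P_l=O(l^{-1/2})$ uniformly.
The moments $g_l'$ of $p'$ obey the same bounds.
For $k\ge5$ its $k$-step kernel has density $\sum_l(l+\frac12)(g'_l)^kP_l(\eta)P_l(\eta')$, which tends uniformly to $\frac12$ by dominated convergence.
Hence for some $k$ and $\delta>0$,
\begin{equation}\label{eq:doeblin}
K^k(\eta,d\eta')\ge\delta\,d\eta'\quad\mbox{for all }\eta .
\end{equation}

This has two consequences.
First, each block of $k$ events contains a backscattering with conditional probability at least $\delta$, so $\EE W_j$ decays geometrically, uniformly in the starting direction.
The bound $\sum_jW_j$ will justify all our uses of dominated convergence on paths.
Second, by Doeblin's theorem both blocks of $K^j$ converge geometrically to $\Pi/2$, where $\Pi(\mu,d\mu')=d\mu'$.
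Thus $(A+B)^j\to\Pi$ and $(A-B)^j\to0$ geometrically in norm.

Let $K_s$ be the kernel (\ref{eq:blocks}) with blocks $xA$ and $yB$.
For $0\le m\le1$, let $\tilde A(m,s)$ and $\tilde B(m,s)$ be the diagonal and off-diagonal blocks of $\sum_{j\ge0}m^jK_s^{j+1}$.
They are symmetric kernels, because
\begin{equation}
\tilde A\pm\tilde B=(xA\pm yB)\left[I-m(xA\pm yB)\right]^{-1}.
\end{equation}
Like $f_\rho$, they are power series in $s$ with nonnegative coefficients, convergent in norm for $|s|<1$.

An isolated simple eigenvalue of an analytic family of bounded operators is analytic in the parameter, as is its projector, and the rest of the spectrum is upper semicontinuous~\cite[chapters IV and VII]{Kato}.
For complex $s$ near $1$, the kernel $xA+yB$ therefore has an analytic eigenvalue $\Lambda(s)$ with analytic projector $\Pi_s$, where $\Lambda(1)=1$ and $\Pi_1=\Pi$.
The rest of its spectrum, and the whole spectrum of $xA-yB$, stay in a fixed disc of radius less than one.
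The derivative $\Lambda'(1)=\langle1,\partial_s(xA+yB)1\rangle$ is $\bar r$ for peaks and $1$ for steps, so it is positive.
It follows that
\begin{equation}\label{eq:pole}
\tilde A=\frac{\Lambda\Pi_s}{2(1-m\Lambda)}+H,\qquad\tilde B=\frac{\Lambda\Pi_s}{2(1-m\Lambda)}+H_1,
\end{equation}
where $H$ and $H_1$ are analytic in $(m,s)$ near the set $\{|m|\le1,\ s=1\}$. In particular,
\begin{equation}\label{eq:Blimit}
(1-s)\tilde B(1,s)\to\frac{\Pi}{2\Lambda'(1)}\quad\mbox{as }s\to1 .
\end{equation}

\subsection{Two long steps: the first dependence on the distribution}

For a density $\gamma$ and independent lengths $c,c'$ drawn from it, define
\begin{equation}
\psi_\gamma(\mu,\mu')=\Pr(\mu c<\mu'c')-\frac12=-\psi_\gamma(\mu',\mu).
\end{equation}
Let $D_\gamma(s)$ be the kernel $\psi_\gamma(\mu,\mu')\,\tilde B(1,s)(\mu,d\mu')$, and put $u_\gamma(s)=D_\gamma(s)1$.
Since $\tilde B$ is symmetric and $\psi_\gamma$ is antisymmetric,
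\begin{equation}\label{eq:anti}
(d\mu)D_\gamma=-u_\gamma\,d\mu,\qquad\langle u_\gamma,1\rangle=0 .
\end{equation}

\begin{lemma}\label{le:two}
Fix $s<1$.

(a) If $G_\rho(s)$ is independent of $\rho$, then $f_\rho(s)u_\gamma(s)=0$ for all $\rho$ and $\gamma$.

(b) If $f_\rho(s)$ is uniform for every $\rho$, then $\langle u_\gamma(s),\tilde B(1,s)v\rangle=0$ for all $\gamma$ and all bounded $v$ with $\langle v,1\rangle=0$.
\end{lemma}

\begin{proof}
Mark each step independently as long with probability $\epsilon$.
Draw unmarked lengths from $\rho$, and let a long length be $M$ times a draw from $\gamma$.
This defines a step-length density.
As $M\to\infty$, the sign of $z_j$ is almost surely eventually that of the sum of the long increments among the first $j$ steps, if there are any.
So $G$ and $f$ converge, the latter in norm, to limits $G^\gamma$ and $f^\gamma$ computed with this rule.

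Write $G^\gamma$ as a sum over $j$ of the terms with $T=j$, and write $f^\gamma$ as in (\ref{eq:f}).
Split each term according to the number of long steps among the first $j$.
The parts with at most one long step do not depend on $\gamma$.
The parts with three or more add up to $O(\epsilon^3)$, because $\sum_jj^3\EE W_{j-1}$ is finite.

With exactly two long steps, $\gamma$ matters only if the ray survives until the first, the first goes up, and the second goes down.
The path up to the first contributes $f_\rho$, and the propagation to the second contributes $\tilde B(1,s)$, up to errors $O(\epsilon)$.
Given their cosines $\mu$ and $\mu'$, the ray leaves on the second with probability $\frac12+\psi_\gamma(\mu,\mu')$.
Otherwise it survives all the short steps that follow, and reaches a later upward step with another factor $\tilde B(1,s)$.
For two densities $\gamma$ and $\gamma'$ we obtain
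\begin{eqnarray}
G^\gamma-G^{\gamma'}=\epsilon^2f_\rho(D_\gamma-D_{\gamma'})1+O(\epsilon^3),\\
f^\gamma-f^{\gamma'}=-\epsilon^2f_\rho(D_\gamma-D_{\gamma'})\tilde B(1,s)+O(\epsilon^3).
\end{eqnarray}

Divide by $\epsilon^2$ and let $\epsilon\to0$.
Then choose $\gamma'$ so that $\log c$ is uniform on an interval whose length tends to infinity.
This makes $\psi_{\gamma'}\to0$ pointwise, and so $f_\rho D_{\gamma'}\to0$ in norm.
Part (a) follows.
In case (b) we find that $f_\rho D_\gamma\tilde B(1,s)$ is uniform.
Here $f_\rho\ge\phi$ is a nonzero multiple of $d\mu$, so $(u_\gamma\,d\mu)\tilde B(1,s)$ is uniform by (\ref{eq:anti}).
Integrating $v$ against it gives (b).
\end{proof}

\subsection{A hierarchy of lengths: a square-root expansion}

We will use Lemma~\ref{le:two} near $s=1$, where (\ref{eq:Blimit}) makes the propagation isotropic.
For general $\rho$ the measure $f_\rho(s)$ need not have a convergent expansion there.
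A small admixture of very long steps provides one.

Fix $\rho$ and $0<m_0<1$.
Give each step an independent label $U$, uniform on $[0,1]$.
If $U\le m_0$ draw its length from $\rho$, and otherwise let its length be $e^{MU}$.
Call the resulting density $\rho_M$.
As $M\to\infty$, the sign of $z_j$ is eventually that of the step with the largest label so far, whenever this label exceeds $m_0$.
For $m_0\le m\le1$, let $f^*(m,s)$ be the sum (\ref{eq:f}) for this limiting rule, with term $j$ restricted to the event that the first $j$ labels are at most $m$.
Dominated convergence gives, in norm,
\begin{equation}\label{eq:limits}
\lim_{M\to\infty}f_{\rho_M}(s)=f^*(1,s),\qquad\lim_{m_0\to1}f^*(1,s)=f_\rho(s).
\end{equation}

Say that a measure-valued function has a \emph{square-root expansion} if, for $s$ just below $1$, it equals a norm-convergent series $\sum_{j\ge j_0}h_j(1-s)^{j/2}$ for some integer $j_0$.

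\begin{lemma}\label{le:root}
The measure $f^*(1,s)$ has a square-root expansion.
\end{lemma}

\begin{proof}
Cut a surviving path at the step with the largest label $m'$, if $m'>m_0$.
The earlier steps have smaller labels and must survive, and the step itself must go up.
The later steps have smaller labels and are otherwise free. Hence
\begin{equation}
f^*(m,s)=f^*(m_0,s)+\int_{m_0}^mf^*(m',s)\,\tilde A(m',s)\,dm' .
\end{equation}
The initial value $f^*(m_0,s)$ is the series (\ref{eq:f}) with an extra factor $m_0^j$.
It is analytic for $|s|<1/m_0$, since $|W_j|\le\max(1,|s|)^j$.

Take $s$ real and just below $1$, so that $0<\Lambda<1$, and change variable from $m$ to $\tau=\sqrt{1-m\Lambda}$.
By (\ref{eq:pole}),
\[
\partial_\tau f^*=-f^*\left(\frac{\Pi_s}{\tau}+\frac{2\tau}{\Lambda}H\right).
\]
Put $J_s=I-\Pi_s$ and $q=f^*(\tau\Pi_s+J_s)$, so that $\tau f^*=q(\Pi_s+\tau J_s)$.
The singular term cancels, leaving
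\begin{equation}
\partial_\tau q=-\frac2\Lambda\,q\,(\Pi_s+\tau J_s)\,H\left(\frac{1-\tau^2}{\Lambda},s\right)(\tau\Pi_s+J_s).
\end{equation}
The coefficient of this linear equation is analytic for $\tau$ in a convex complex neighbourhood of $[0,1]$ and $s$ near $1$.
The initial point $\sqrt{1-m_0\Lambda(s)}$ and the initial value are analytic in $s$.
So $q$ extends analytically to a neighbourhood of $(\tau,s)=(0,1)$.

At $m=1$ we have $\tau=\sqrt{1-\Lambda(s)}$.
Since $\Lambda'(1)>0$, this is $\sqrt{1-s}$ times an analytic function that does not vanish at $s=1$.
Substituting it into $f^*=q(\Pi_s/\tau+J_s)$ gives the expansion.
\end{proof}

\section{First-passage is distribution-free in no other medium}\label{sec:converse}

We now prove the converse halves of Theorems~\ref{th:peaks} and~\ref{th:steps}.
We first show that a distribution-free law forces the loss of memory (\ref{eq:rankone}).
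We then show that only the phase functions (\ref{eq:class}) have this property.

\begin{lemma}\label{le:uniform}
Let $h(s)$ be a measure-valued power series, convergent for $|s|<1$, that has a square-root expansion.
If $h(s)u_\gamma(s)=0$ for all $\gamma$ and all $0\le s<1$, then $h(s)$ is uniform for all $s$.
\end{lemma}

\begin{proof}
By (\ref{eq:anti}) we may replace $h$ by $h(I-\Pi)$, which has total mass zero, and we must show that it vanishes.
If it does not, then by the identity theorem its square-root expansion has a first nonzero coefficient $h_*$, also of mass zero.
Letting $s\to1$ and using (\ref{eq:Blimit}) gives
\begin{equation}\label{eq:iso}
\int h_*(d\mu)\int_0^1\psi_\gamma(\mu,\mu')\,d\mu'=0\quad\mbox{for all }\gamma .
\end{equation}
Let $\gamma$ concentrate equally on the lengths $1$ and $t$, where $0<t\le1$.
For each $\mu$ and almost every $\mu'$,
\[
4\psi_\gamma(\mu,\mu')\to\mathrm{sgn}(\mu'-\mu)+\ind_{\mu<t\mu'}-\ind_{\mu'<t\mu}.
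\]
The case $t=1$ shows that the sign term alone contributes zero to (\ref{eq:iso}).
Integrating the other two terms over $\mu'$ and multiplying by $t$ gives
\[
\int\max(t-\mu,0)\,h_*(d\mu)=t^2m_1,\qquad m_1=\int\mu\,h_*(d\mu).
\]
Two distributional derivatives in $t$ show that $h_*=2m_1\,d\mu$ on $(0,1)$.
The definition of $m_1$ then excludes an atom at $\mu=1$.
So $h_*$ is uniform with mass zero, and it vanishes, which is a contradiction.
\end{proof}

Suppose the count is distribution-free.
Apply Lemma~\ref{le:two}(a) to $\rho_M$ and let $M\to\infty$.
This gives $f^*(1,s)u_\gamma(s)=0$.
By Lemmas~\ref{le:root} and~\ref{le:uniform}, $f^*(1,s)$ is uniform.
Letting $m_0\to1$ in (\ref{eq:limits}),
\begin{equation}\label{eq:funiform}
f_\rho(s)\mbox{ is uniform for every }\rho\mbox{ and every }0\le s<1 .
\end{equation}
Lemma~\ref{le:two}(b) now applies.
For bounded $v$ with mean zero, the measure $h(s)=(\tilde B(1,s)v)\,d\mu$ satisfies $hu_\gamma=0$, and it is meromorphic at $s=1$ by (\ref{eq:pole}).
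A second use of Lemma~\ref{le:uniform} gives
\begin{equation}\label{eq:Bconstant}
\tilde B(1,s)v\mbox{ is constant whenever }\langle v,1\rangle=0 .
\end{equation}
Here and below, equality of functions is meant almost everywhere.
Both statements hold for each coefficient in $s$ separately.

Consider the count of peaks.
Let $V=(I-A)^{-1}$, which is bounded by (\ref{eq:doeblin}).
Since $f_\rho(0)=\phi V$ is uniform, $\phi$ is a multiple of $(d\mu)(I-A)=r\,d\mu$.
The coefficient of $s$ in $\tilde B(1,s)$ is $VBV$.
If $\langle r,v_0\rangle=0$, then $v=(I-A)v_0$ has mean zero, so $VBv_0$ is constant by (\ref{eq:Bconstant}).
Thus $Bv_0$ is a multiple of $r$.
The multiple is zero, because $\langle1,Bv_0\rangle=\langle r,v_0\rangle=0$.
Every bounded function is a constant plus such a $v_0$, and (\ref{eq:rankone}) follows.

Consider next the count of steps.
Here $f_\rho=\phi+s\,\phi A+O(s^2)$.
So $\phi=d\mu$, and $\phi A=(1-r)\,d\mu$ is uniform, which makes $r$ constant.
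The coefficient of $s$ in $\tilde B(1,s)$ is $B$.
For $v$ of mean zero, $Bv$ is constant and has mean $\langle r,v\rangle=0$.
Again (\ref{eq:rankone}) follows, this time with constant $r$.

It remains to recover the phase function from (\ref{eq:rankone}).
We need to know how much of it is determined by backscattering.

\begin{lemma}\label{le:unique}
Let $\sigma$ be a finite signed measure on $[-1,1]$ whose backscattering measure $d\mu\,B(\mu,d\mu')$ vanishes.
Then $\sigma$ is a multiple of $\delta_1$.
\end{lemma}

\begin{proof}
Fix unit vectors $\omega$ and $\omega'$ at an angle $0<\theta<\pi$, and let $e$ be a uniformly random unit vector.
For $\delta_{\cos\theta}$, the backscattering measure is twice the law of $(e\cdot\omega,-e\cdot\omega')$, restricted to the positive quadrant.
The projection of $e$ on the plane of $\omega$ and $\omega'$ has a uniform direction.
Hence $t=\mu/\mu'=\sin\varphi/\sin(\theta-\varphi)$, where $\varphi$ has measure $d\varphi/\pi$ on $(0,\theta)$.
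Changing variable, $t$ has density
\[
\frac1\pi\,\frac{\sin\theta}{1+2t\cos\theta+t^2},\qquad t>0 .
\]
The measure $\delta_{-1}$ gives instead an atom at $t=1$, and $\delta_1$ gives nothing.
So $\sigma(\{-1\})=0$, and with $\zeta=(t+1/t)/2$,
\[
\int\frac{\sqrt{1-\xi^2}}{\zeta+\xi}\,\sigma(d\xi)=0\quad\mbox{for all }\zeta>1 .
\]
Expanding in $1/\zeta$ shows that every moment of $\sqrt{1-\xi^2}\,\sigma(d\xi)$ vanishes.
Thus $\sigma=0$ on $(-1,1)$.
\end{proof}

The operators $K$ and $L$ are both diagonal in the Legendre polynomials.
Let $u$ and $v$ be smooth with compact support in $(0,1)$.
Parseval's identity for $u(\eta)$ and $v(-\eta)$ gives $\langle Lu,Bv\rangle=\langle u,BLv\rangle$.
By (\ref{eq:rankone}) this is
\begin{equation}
\langle r,Lu\rangle\langle r,v\rangle=\langle r,u\rangle\langle r,Lv\rangle .
\end{equation}
Choose $v$ with $\langle r,v\rangle\ne0$ and put $\kappa=\langle r,Lv\rangle/\langle r,v\rangle$.
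Then $r$ is a weak solution, and hence a classical solution, of $Lr=\kappa r$ on $(0,1)$.
It is bounded, while a second solution of this equation diverges logarithmically at $\mu=1$.
So $r$ is a multiple of $Y_\kappa$, and
\[
d\mu\,B(\mu,d\mu')=b_0\,Y_\kappa(\mu)Y_\kappa(\mu')\,d\mu\,d\mu'
\]
for some $b_0>0$.
By Lemmas~\ref{le:product} and~\ref{le:unique},
\begin{equation}
p=\beta\delta_1+b_0\,Y_\kappa(-\xi)\,d\xi .
\end{equation}

Since $p$ is a probability measure, $0\le\beta<1$ and $Y_\kappa\ge0$ on $(-1,1)$.
If $\kappa$ were negative, (\ref{eq:flux}) would make $(1-\eta^2)Y_\kappa'$ tend to a positive limit as $\eta\to-1$, and $Y_\kappa$ would tend to $-\infty$.
Therefore $\kappa\ge0$, and $p$ has the form (\ref{eq:class}).
The illumination is $r\,d\mu/\bar r=\phi_\kappa$, which completes the proof of Theorem~\ref{th:peaks}.
For the count of steps $r$ is constant, so $\kappa=0$, which completes the proof of Theorem~\ref{th:steps}.

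\end{document}
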